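\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\rankop{\ensuremath{\mathtt{rank}}}
\def\accessop{\ensuremath{\mathtt{access}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\title{Succinct Posets with Logarithmic Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We show that any partially ordered set, or \emph{poset}, on $n$
labelled elements can be stored in $n^2/4+3n/2+O(\lg n)$ bits, so that
we can decide in constant worst case time whether one element precedes
another.  This exceeds the information theory lower bound by only a
constant number of machine words.  The smallest excess previously known
for constant time queries was $O(n^2\lg\lg n/\lg n)$ bits, due to Munro
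and Nicholson.  Our bound holds in the word-RAM, counts every lookup
table and hash function, and is attained by a deterministic polynomial
time construction.  We also obtain reachability oracles for directed
graphs, and representations of transitive relations, that are within
$O(\lg n)$ bits of optimal.
\end{abstract}

\section{Introduction}

Posets describe dependencies, hierarchies, and reachability in directed
graphs, and the most basic operation on a poset is to compare two of its
elements.  We study how much space is needed if this operation is to
take constant time.

Counting gives a lower bound.  Kleitman and Rothschild~\cite{KR75}
determined the number of posets on $n$ labelled elements
asymptotically.  Its logarithm\footnote{We write $\lg$ for $\log_2$, and
$[n]$ for $\{0,\dots,n-1\}$.} is
\[
  n^2/4+3n/2\pm O(\lg n),
\]
so every representation needs this many bits in the worst case.  The
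space that a data structure uses beyond this bound is its
\emph{redundancy}.  Munro and Nicholson~\cite{MN} matched the leading
term with a data structure of redundancy $O(n^2\lg\lg n/\lg n)$.  This
leaves open whether fast queries force a large redundancy.

We prove that they do not: $O(1)$ words suffice.  After fixing
terminology in Section~\ref{sec:def} and reviewing earlier work in
Section~\ref{sec:prev}, we state our results in
Section~\ref{sec:results} and describe the data structure in
Section~\ref{sec:ds}.

\section{Definitions\label{sec:def}}

Let $P=(S,\preceq)$ be a poset.  We write $x\prec y$ if $x\preceq y$ and
$x\ne y$, and then say that $x$ is \emph{below} $y$.  We write
$x\parallel y$ if neither $x\prec y$ nor $y\prec x$; in particular
$x\parallel x$.  A \emph{precedence query} asks whether $x\preceq y$.
Let $\up(x)=\{v:x\prec v\}$ and $\down(x)=\{v:v\prec x\}$.  The
\emph{row} of $x$ is the function $r_x:S\to\{\prec,\succ,\parallel\}$
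giving the relation of $x$ to each element.  For $D\subseteq S$ we set
$r_D(v)=(r_x(v))_{x\in D}$.

Suppose that $x$ is given an integer \emph{level} $i$, and $y$ a level
$j\ge i$.  They \emph{conflict} unless
\begin{itemize}
\item $j=i$ and $x\parallel y$; or
\item $j=i+1$, and $x\prec y$ or $x\parallel y$; or
\item $j\ge i+2$ and $x\prec y$.
\end{itemize}
A \emph{layering} is an assignment of levels without conflicts.  Given a
layering, the poset is determined by one bit for each pair of elements
on consecutive levels.  A poset is \emph{three-layered} if it has a
layering with levels in $\{1,2,3\}$.

The \emph{measure} of $X\subseteq S$ is $\mu(X)=|X|/|S|$.  We regard a
function on $S$ as a random variable, by evaluating it at a uniformly
random element.  We use $H$ for Shannon entropy and $h$ for the binary
entropy function.  Finally, $M[I,J]$ is the submatrix of $M$ with rows
$I$ and columns $J$.

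\section{Previous work\label{sec:prev}}

The data structure of Munro and Nicholson~\cite{MN} repeatedly removes a
balanced biclique with $\Omega(\lg n/\lg\lg n)$ elements from the
transitive closure graph.  Each removal may waste $\Theta(n)$ bits,
which leads to their redundancy of $O(n^2\lg\lg n/\lg n)$.  Other
representations adapt to the width of the
poset~\cite{DKMRV09,FF11,YCSS22}, but do not attain the leading term
$n^2/4$ on general posets.

Labelling schemes divide the representation among the elements.
Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ20} obtained labels of
$n/3+o(n)$ bits.  Bonamy, Esperet, Groenland and Scott~\cite{BEGS21}
reduced this to $n/4+O(n(\lg\lg n)^2/\lg^{1/4}n)$ bits with constant
time decoding, and to $n/4+O(n^{3/4}\lg^2n)$ bits without that
guarantee.  The latter scheme has total redundancy $O(n^{7/4}\lg^2n)$.

We also build on work about \emph{retrieval}, where one stores values
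for a set of keys and may answer arbitrarily on other keys.
Dietzfelbinger and Walzer~\cite{DW19} achieved logarithmic redundancy
for one-bit values, assuming fully random hash functions.  Hu, Liang,
Yu, Zhang and Zhou~\cite{HLYZZ25} introduced \emph{augmented retrieval},
in which word-sized values are encoded jointly with an unrelated array.
Hu et al.~\cite{HKLYZZ25} showed that for $N$ keys an array of
$\Omega(N)$ words is enough.  Their redundancy is $O(\lg^2N)$ bits with
free randomness and $O(N^{0.67})$ bits without it.  We will have $N$
close to $n^2$, so we prove a version with redundancy $O(\lg N)$ and no
randomness, for the case where the universe of keys has size $O(N)$.

\section{Our Results\label{sec:results}}

We work in the word-RAM with words of $\Theta(\lg n)$ bits and the usual
arithmetic and bitwise instructions, including multiplication and
integer division.  All tables and constants count towards the space.
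Queries use the labels given in the input.

\begin{theorem}\label{thm:main}
Every poset on $[n]$ has a representation of at most
$n^2/4+3n/2+O(\lg n)$ bits that supports precedence queries in $O(1)$
worst case time.  It can be constructed deterministically in polynomial
time.
\end{theorem}

Almost all posets are three-layered~\cite{KR75}.  One half of the proof
shows that all the others can be stored well \emph{below} the worst case
bound.

\begin{theorem}\label{thm:stable}
For sufficiently large $n$, every poset on $[n]$ that is not
three-layered has a representation of at most $n^2/4+1.48n$ bits that
supports precedence queries in $O(1)$ time.
\end{theorem}

\paragraph{Reachability in Directed Graphs:}
As in~\cite{MN}, we can apply Theorem~\ref{thm:main} to the poset of
strongly connected components of a directed graph.

\begin{corollary}\label{cor:digraph}
Every directed graph on $[n]$ has a reachability oracle of at most
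$n^2/4+3n/2+O(\lg n)$ bits with $O(1)$ query time.
\end{corollary}

\noindent
This is optimal up to $O(\lg n)$ bits, since every poset is a
reachability relation.  Appendix~\ref{app:transitive} gives the proof
and an extension to transitive relations.

\paragraph{Overview of the data structure:}
Deleting an element from a poset of size $m$ lowers $m^2/4$ by about
$m/2$.  We repeatedly delete a constant number of elements whose rows
can be stored for less than this, and the saving pays for the indexes
needed to query them.  Our key lemma says that when no such deletion is
possible, the poset has a layering apart from $O(1)$ elements.  This
plan follows the enumeration proofs of~\cite{KR75,BPS96}.  The
difference is that we only allow deletions justified by the 0th-order
entropy of a sequence over a constant alphabet, since such a sequence
can be queried in constant time.

For a three-layered poset there is no saving to spend.  The natural
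representation is the list of levels and a bit matrix, addressed by the
rank of each element within its level.  However, constant time
\rankop{} on an $n$-bit sequence needs $n/\lg^{O(1)}n$ redundant
bits~\cite{PV10}.  We therefore give direct addresses to only a constant
fraction of the matrix, and use that part as the array in an augmented
retrieval structure for the rest.

\section{Succinct Data Structure\label{sec:ds}}

We assume throughout that $n$ is sufficiently large.  The components of
a data structure are concatenated without alignment, and a header of
$O(\lg n)$ bits records their positions and which case of the
construction applies.

\subsection{Preliminary Data Structures}

\begin{lemma}[Raman, Raman, Rao~\cite{RRR07}]\label{lem:rrr}
A sequence of length $m$ over a constant size alphabet, with 0th-order
empirical entropy $H_0$, can be stored in $mH_0+o(m)$ bits, tables
included, so that \accessop{} and \rankop{} take $O(1)$ time.
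\end{lemma}

\noindent
Here \rankop{} counts the occurrences of a symbol in a prefix.  The
statement follows from the binary case by marking the occurrences of one
symbol at a time among the positions not yet marked.

\begin{lemma}[Fredman, Koml\'os, Szemer\'edi~\cite{FKS84}]\label{lem:fks}
A set of $r$ keys from $[n]$, each with a record of $O(\lg n)$ bits, can
be stored in $O((r+1)\lg n)$ bits with $O(1)$ worst case lookup time.
\end{lemma}

We use Lemma~\ref{lem:fks} to \emph{compact} labels.  Suppose that $r$
items are deleted from $[n]$ one after another.  At each deletion, swap
the label of the deleted item with the largest label still in use.  The
resulting permutation moves at most $2r$ labels, so it can be stored in
$O((r+1)\lg n)$ bits and evaluated in $O(1)$ time.  Under this
permutation, the items present at any stage form an initial segment of
$[n]$.

We also use the fact that $[x,x+x^{2/3}]$ contains a prime for all large
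$x$~\cite{I37}, and that the most significant bit of a word can be found
in $O(1)$ time using $O(1)$ stored constants~\cite{FW93}.

\subsection{Peeling a Poset}

Call a set $D\subseteq S$ \emph{cheap} if $H(r_D)\le |D|/2-1$.  A poset
is \emph{$k$-irreducible} if it has no cheap set of size at most $k$.
The constant $k$ will be fixed in Lemma~\ref{lem:key}.

\begin{algorithm}
\renewcommand{\thealgorithm}{}
\caption{$\textsc{Peel}(P)$: where $P$ initially has $n$ elements, and
entropies refer to the current poset.}
\begin{algorithmic}
\WHILE{$P$ has more than $\sqrt n$ elements and a cheap set $D$ with $|D|\le k$}
\STATE Output the sequence of values of $r_D$
\STATE $P\leftarrow P\setminus D$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
Suppose that $\textsc{Peel}(P)$ leaves $m<n$ elements.  There is a data
structure of at most $(n^2-m^2)/4-0.9n$ bits that, in $O(1)$ time,
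answers any query involving a deleted element, and maps the remaining
elements bijectively to $[m]$.
\end{lemma}

\begin{proof}
Compact the labels, and store each output sequence in the order of the
new labels using Lemma~\ref{lem:rrr}.  For each deleted element, record
a pointer to its sequence and its index within its set $D$.  To answer a
query we take the element that was deleted first, and access its
sequence at the label of the other element.

A step performed on $m'>\sqrt n$ elements costs at most
$m'(|D|/2-1)+o(m')$ bits, including $O(\lg n)$ bits of bookkeeping.
This is at most $(m'^2-(m'-|D|)^2)/4-0.9m'$.  The quadratic terms
telescope, and the first step has $m'=n$. \qed
\end{proof}

\subsection{Compressing Irreducible Posets}

We need two facts about entropy.  Let $\err(\alpha)=h(\alpha)+4\alpha$,
which tends to $0$ with $\alpha$.  Suppose that $f$ takes at most nine
values and that, outside a set of measure at most $\alpha\le1/2$, it
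takes at most $c_i$ values on the class $\chi^{-1}(i)$ of a function
$\chi$.  Conditioning on membership in the exceptional set gives
\begin{equation}\label{eq:fano}
 H(f\mid\chi)\le\sum_i\mu(\chi^{-1}(i))\lg c_i+\err(\alpha).
\end{equation}
The second fact is that many rows can share the cost of describing
$\chi$.

\begin{lemma}\label{lem:share}
Let $\chi$ take at most $c$ values, let $\varepsilon>0$, and let
$t=\lceil(1+\lg c)/\varepsilon\rceil$.  If $k\ge2t$, then a
$k$-irreducible poset has fewer than $t$ pairwise disjoint sets $D$ of
size one or two with $H(r_D\mid\chi)\le|D|/2-\varepsilon$.
\end{lemma}

\begin{proof}
The union $U$ of $t$ such sets would satisfy
$H(r_U)\le\lg c+|U|/2-t\varepsilon$, and so would be cheap. \qed
\end{proof}

We first find an approximate layering from a single biclique.  The
biclique is chosen to have few elements between its two sides; a similar
distinction between light and heavy pairs is used in~\cite{BEGS21}.
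Given disjoint sets $X_1,X_2,X_3$, place the elements of $X_j$ on level
$j$.  We say that $x$ \emph{fits level $i$ within $\alpha$} if, when $x$
is placed on level $i$, the elements of $X_1\cup X_2\cup X_3$ that
conflict with it have measure at most $\alpha$.

\begin{lemma}\label{lem:rough}
For every $\delta>0$ there are $k$ and $m_0$ such that every
$k$-irreducible poset on $m\ge m_0$ elements has disjoint sets
$X_1,X_2,X_3$ with $\mu(X_1\cup X_2\cup X_3)\ge1-\delta$ and
$|\mu(X_2)-1/2|\le\delta$, in which every $x\in X_i$ fits level $i$
within $\delta$.
\end{lemma}

\begin{proof}
Choose $q$ large in terms of $\delta$, then $k$ large in terms of $q$,
and then $m_0$.

\emph{Finding a biclique.}  Call a pair $x\prec y$ \emph{light} if fewer
than $m/q^3$ elements lie strictly between $x$ and $y$.  Suppose there
are fewer than $m^2/1000$ light pairs.  A random sample $R$ of $7q^3$
elements contains no element between a given non-light pair with
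probability at most $e^{-7}<1/1000$.  So for some $R$, fewer than
$m^2/500$ pairs $x\prec y$ have no element of $R$ between them.  At
least $m/2$ elements $x$ belong to at most $m/100$ of these pairs.  For
such an $x$, the value $r_x(v)$ is determined by $r_R(v)$ outside a set
of measure $1/100$.  Hence $H(r_x\mid r_R)\le\err(0.01)<1/4$,
contradicting Lemma~\ref{lem:share}.

Thus there are at least $m^2/1000$ light pairs.  A bipartite graph with
$m$ vertices on each side and no $K_{q,q}$ has $O(m^{2-1/q})$
edges~\cite{KST54}.  So there are sets $Q,Q'$ of size $q$ such that
$x\prec y$ is a light pair for all $x\in Q$ and $y\in Q'$.

\emph{Four classes.}  Let $W$ be the set of elements above some element
of $Q$ and below some element of $Q'$.  Then $\mu(W)\le1/q$.  Partition
$S\setminus W$ as follows:
\begin{itemize}
\item $V_1$ contains the elements below some element of $Q$;
\item $V_4$ contains the elements above some element of $Q'$;
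\item $V_2$ contains the other elements that are below some element of $Q'$;
\item $V_3$ contains the rest.
\end{itemize}
For $v\in V_1$ (respectively $V_3$), the \emph{trace} of $v$ is the set
of elements of $Q$ above (respectively below) $v$.  For $v\in V_2$
(respectively $V_4$), it is the set of elements of $Q'$ above
(respectively below) $v$.  On each of $V_1$ and $V_3$, the function
$r_{Q'}$ is constant and $r_Q$ is determined by the trace.  On $V_2$ and
$V_4$ the roles of $Q$ and $Q'$ are exchanged.

Let $\mu_i=\mu(V_i)$, and let $H_i\le q$ be the entropy of the trace of
a random element of $V_i$.  Since $Q$ is not cheap,
\[
 q/2-1<H(r_Q)\le\lg5+\mu(W)\,q\lg3+\mu_1H_1+\mu_3H_3 .
\]
So $\mu_1H_1+\mu_3H_3\ge q/2-5$, and likewise
$\mu_2H_2+\mu_4H_4\ge q/2-5$.  It follows that $\mu_1+\mu_3$ and
$\mu_2+\mu_4$ are within $5/q$ of $1/2$, and that
$\mu_i(q-H_i)\le10$ for each $i$.  If a fraction $\rho$ of $V_i$ has its
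trace in a family $\mathcal F$ of at most $2^{0.9q}$ sets, then
$H_i\le1+q-0.1q\rho$.  Therefore, for every such family,
\begin{equation}\label{eq:family}
 \mu(\{v\in V_i:\text{the trace of $v$ is in }\mathcal F\})\le110/q .
\end{equation}

\emph{Few conflicts.}  Call $x\in V_i$ \emph{typical} if the size of its
trace is in $[q/4,3q/4]$.  By~\eqref{eq:family}, the other elements have
measure $O(1/q)$.  Place each $V_j$ on level $j$, and consider a typical
$x\in V_i$ and any $v\in V_j$.  If $|i-j|$ is $1$ or $3$, the
definitions of the classes rule out a conflict.  If $i=j$, a conflict
implies that the two traces are nested.  If $|i-j|=2$, it implies that
they are disjoint.  In either case there are at most $2^{3q/4+1}$
possible traces for $v$.  By~\eqref{eq:family}, the elements that
conflict with $x$ have measure $O(1/q)$.

Suppose that both $\mu_1$ and $\mu_4$ exceed $\delta/2$.  Then $V_1$ has
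at least $\delta m/4$ typical elements.  By~\eqref{eq:fano}, the row of
each has entropy at most $\mu_2+\err(O(1/q))\le1/2-\delta/4$, given the
partition $W,V_1,\dots,V_4$.  This contradicts Lemma~\ref{lem:share}.
If $\mu_4\le\delta/2$, let $X_1,X_2,X_3$ be the typical elements of
$V_1,V_2,V_3$.  Otherwise $\mu_1\le\delta/2$, and we use the typical
elements of $V_2,V_3,V_4$. \qed
\end{proof}

We now make the layering exact.

\begin{lemma}[Key Lemma]\label{lem:key}
There are constants $k$ and $m_0$ with the following property.  For
every $k$-irreducible poset $P=(S,\preceq)$ on $m\ge m_0$ elements,
there are $\lambda:S\to\{0,\dots,4\}$ and $Z\subseteq S$ with
$|Z|\le166$, such that $\lambda$ is a layering of $P\setminus Z$ and
\[
  H(\lambda,r_Z)\le|Z|/2+1.51 .
\]
If $P$ is not three-layered, then $1.51$ can be replaced by $1.47$.
\end{lemma}

\begin{proof}
Choose a small constant $\eta>0$, then $\delta$ small in terms of
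$\eta$, and then $k$ and $m_0$ large.  Take $X_1,X_2,X_3$ from
Lemma~\ref{lem:rough}, and let $\chi(v)$ record which of them, if any,
contains $v$.  Call a set \emph{large} if its measure is at least
$\eta$, and \emph{small} otherwise.  We claim that for large sets
$Y\subseteq X_i$ and $Y'\subseteq X_j$:
\begin{enumerate}
\item[(a)] if $i<j$, then $y\prec y'$ for some $y\in Y$ and $y'\in Y'$;
\item[(b)] if $y\prec y'$ for all $y\in Y$ and $y'\in Y'$, then $(i,j)=(1,3)$.
\end{enumerate}
For $j\ne i+1$, both follow because $y$ fits level $i$ within
$\delta<\eta$.  Suppose that one of them fails for $j=i+1$.  Then for
every $y\in Y$, the row $r_y$ is constant on the elements of $Y'$ that
do not conflict with $y$.  Let $\chi'$ refine $\chi$ by membership in
$Y'$.  The classes adjacent to $X_i$ have total measure at most
$1/2+\delta$, so~\eqref{eq:fano} gives
\[
 H(r_y\mid\chi')\le1/2+\delta-\eta+\err(2\delta)\le1/2-\eta/2 .
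\]
This contradicts Lemma~\ref{lem:share}, and proves the claim.

\emph{Assigning levels.}  For any $x\in S$, let $u(x)$ be the least $j$
such that $\up(x)\cap X_j$ is large, or $\infty$ if there is none.  Let
$d(x)$ be the greatest $j$ such that $\down(x)\cap X_j$ is large, or
$-\infty$ if there is none.  By~(b), if both are finite then $d(x)=1$
and $u(x)=3$.  So we may define
\[
 \lambda(x)=\begin{cases}
 u(x)-1&\text{if }u(x)\le2,\\
 d(x)+1&\text{if }d(x)\ge2,\\
 2&\text{otherwise.}\end{cases}
\]
By~(a) and transitivity, $X_j\setminus\up(x)$ is small for $j>u(x)$, and
$X_j\setminus\down(x)$ is small for $j<d(x)$.  Together with the
definitions of $u$ and $d$, this covers the conflicts of $x$ in each
$X_j$ by at most two small sets.  So $x$ fits level $\lambda(x)$ within
$6\eta$.

Since $\delta<\eta$, we have $\lambda=2$ on $X_2$.  If $x\in X_1$ and
$\lambda(x)\ne1$, then $\up(x)\cap X_2$ is small, so
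$H(r_x\mid\chi)\le\err(\eta+2\delta)\le1/4$.  By Lemma~\ref{lem:share}
there are $O(1)$ such elements, and the same holds for $X_3$.  Thus
$\lambda$ agrees with $\chi$ outside a set of measure $2\delta$.  From
now on levels are given by $\lambda$, and $\nu_i$ denotes the measure of
level $i$.  Every element conflicts with a set of measure at most
$7\eta$, and
\begin{equation}\label{eq:nu}
 \nu_2=1/2\pm O(\delta),\qquad \nu_1+\nu_3=1/2\pm O(\delta),\qquad
 \nu_0+\nu_4=O(\delta).
\end{equation}
For small $\delta$, this gives $H(\lambda)\le1.51$.  If
$\max(\nu_1,\nu_3)>0.45$, it gives $H(\lambda)\le1.3$, because
$1+h(0.1)/2<1.24$.

\emph{Removing conflicts.}  If $x\prec y$, then $u(x)\le u(y)$ and
$d(x)\le d(y)$, so $\lambda(x)\le\lambda(y)$.  If
$\lambda(y)\ge\lambda(x)+3$, then~(a) applies to
$\up(x)\cap X_{\lambda(x)+1}$ and $\down(y)\cap X_{\lambda(y)-1}$, and
shows that $x\prec y$.  So a conflicting pair $x,y$ either has $x\prec y$
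within one level, or has $x\parallel y$ on levels that differ by two.

Consider such a pair, and ignore the elements that conflict with $x$ or
$y$.  Then $r_{\{x,y\}}$ is constant on each level of the same parity as
$\lambda(x)$.  It takes at most two values on a level adjacent to at
most one of $x$ and $y$.  It takes at most three on a level adjacent to
both, since transitivity excludes one of the four combinations.
By~\eqref{eq:fano} and~\eqref{eq:nu},
\[
 H(r_{\{x,y\}}\mid\lambda)\le(1/2+O(\delta))\lg3+\err(14\eta)\le0.9 .
\]
Call each conflicting pair a \emph{defect}.  If
$\max(\nu_1,\nu_3)\le0.45$, also call each single element $x$ of level
$0$ or $4$ a defect; it satisfies
$H(r_x\mid\lambda)\le0.45+\err(7\eta)\le0.46$.  Thus every defect $D$
has $H(r_D\mid\lambda)\le|D|/2-0.04$.

Let $Z$ be the union of a maximal family of disjoint defects.  By
Lemma~\ref{lem:share} the family has at most $83$ members, and by
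maximality $\lambda$ is a layering of $P\setminus Z$.  If
$Z\ne\emptyset$, then $H(\lambda,r_Z)\le1.51+|Z|/2-0.04$.  If
$Z=\emptyset$ and $P$ is not three-layered, then some element of level
$0$ or $4$ is not a defect, so $H(\lambda)\le1.3$.  In the remaining
case we use $H(\lambda)\le1.51$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:stable}]
Run $\textsc{Peel}$, and suppose that $m$ elements remain.  If
$m\le\sqrt n$, store their relation in a matrix of at most $n$ bits, and
apply Lemma~\ref{lem:peel}.

Otherwise the remaining poset is $k$-irreducible, and
Lemma~\ref{lem:key} applies.  Store a list of $Z$, and the sequence of
values of $(\lambda,r_Z)$ using Lemma~\ref{lem:rrr}.  This answers
queries involving $Z$.  For any other element, $O(1)$ operations on the
sequence give its level and its rank within that level of
$P\setminus Z$.  These ranks address a bit matrix for each two
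consecutive levels.  Every entry pairs an element of even level with one
of odd level, so there are at most $(m-|Z|)^2/4$ entries.  The total is
\[
 (m-|Z|)^2/4+m(|Z|/2+1.51)+o(m)=m^2/4+1.51m+o(m).
\]
If $m=n$, we may replace $1.51$ by $1.47$.  If $m<n$, adding the
structure of Lemma~\ref{lem:peel} gives at most $n^2/4+0.61n+o(n)$ bits.
\qed
\end{proof}

\subsection{Retrieval with Logarithmic Redundancy}

A \emph{circuit} over $\F_p$ has $N$ inputs, $N$ output gates, and
possibly other gates.  Each gate computes a linear combination of $O(1)$
inputs or earlier gates, so the circuit multiplies its input by an
$N\times N$ matrix.  A \emph{monic family} is a list
$y_0,\dots,y_{N-1}\in\F_p[t]$ in which $y_i$ is monic of degree $i$.
Evaluating a monic family at a point of $\F_p$ gives a \emph{weight
sequence}.  A circuit is \emph{local} if the predecessors and
coefficients of a gate, and the gate of each output, can be found from
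their numbers in $O(1)$ time, given $O(\lg N)$ bits of advice and access
to some weight sequences.

\begin{lemma}\label{lem:circuit}
There are constants $C$ and $\Delta$ such that the following holds for
all large $N$ of the form $\Delta4^e$ and all primes $p$ with
$N^6\le p\le N^{O(1)}$.  Given any $C$ monic families and any
$I,J\subseteq[N]$ with $|I|=|J|$, we can choose an evaluation point for
each family, and a local circuit with gates numbered in $[CN]$, whose
matrix $M$ has $M[I,J]$ nonsingular.
\end{lemma}

The proof is in Appendix~\ref{app:circuit}.  We use the circuit by
storing its gates in cells that already hold other data, extending the
row sparsification of~\cite{HLYZZ25}.  The weight sequences are stored
in such cells as well, which is why they take no space.

\begin{lemma}\label{lem:retrieval}
Fix $\varepsilon>0$.  Let $N$ be large, let $a$ be an integer with
$6\lg N\le a=O(\lg N)$, let $K\subseteq[N]$, and let
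$f:K\to\{0,1\}^a$.  Let $\Gamma$ be a bit sequence with
$\varepsilon aN\le|\Gamma|\le N^{O(1)}$.  There is a sequence of
$|\Gamma|+a|K|+O(\lg N)$ bits from which we can read, in $O(1)$ time,
any $a$ consecutive bits of $\Gamma$, and $f(i)$ for any given $i\in K$.
\end{lemma}

\begin{proof}
Cover $[N]$ by $O(1)$ disjoint ranges, each of a length $\Delta4^e$ that
is at most $\varepsilon N/(2C)$.  We treat the ranges in turn, using the
output for one range as the sequence $\Gamma$ for the next.  Each
repetition multiplies the access time by a constant.  So we may assume
that $N=\Delta4^e$, and that $\Gamma$ contains $2CN$ cells of $a$ bits.
Choose a prime $p\in[2^a,2^a+2^{2a/3}]$, and regard $a$-bit strings as
elements of $\F_p$.  For now, let a cell hold any element of $\F_p$.

For each of the $C$ families, reserve cells with contents
$d_1,\dots,d_{N-1}$, and define
\[
 y_0=1,\qquad y_i=t\,y_{i-1}+d_i .
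\]
This is a monic family, whatever the $d_i$ are.  Apply
Lemma~\ref{lem:circuit} with $I=K$ and $J=[\,|K|\,]$.  Record the advice
and the evaluation points, and overwrite each $d_i$ with the value of
$y_i$.  We can now read any weight, and recover
$d_i=y_i-t\,y_{i-1}$, in $O(1)$ time.

Next assign a further cell to each gate $g$, and let $d_g$ be its
content.  Modify the gate so that it adds $d_g$ to its linear
combination.  The modified circuit maps $x$ to $Mx+b$, where $b$ does
not depend on $x$.  Since $M[K,J]$ is nonsingular, there is an $x$
supported on $J$ for which output $i$ equals $f(i)$ for every $i\in K$.
Append the $|K|$ entries of $x$ indexed by $J$, and overwrite each $d_g$
with the value of its gate on this input.  Then $f(i)$ is read from an
output gate, and $d_g$ is recovered from the values of $g$ and its
predecessors.

Finally, we must fit $O(N)$ field elements into $a$ bits each.  Add a
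common offset $\tau\in\F_p$ to all of them, and record $\tau$.  Each
element lands outside $[2^a]$ for at most $2^{2a/3}$ offsets.  Since
$2^{a/3}\ge N^2$, some offset works for all of them. \qed
\end{proof}

\subsection{Compressing Three-Layered Posets}

It remains to store the middle level $B$ so that we can locate entries
of the matrix.  Write $\bar B=[n]\setminus B$.  We divide $[n]$ into
consecutive \emph{segments} of a length $\sigma=\Theta(\lg^{0.8}n)$.
The exact length is fixed in Appendix~\ref{app:set}, where we prove the
following lemma.

\begin{lemma}\label{lem:set}
Any $B\subseteq[n]$ can be stored in at most $n+O(\lg n)$ bits so that
one of the following holds.
\begin{enumerate}
\item[(i)] Membership and \rankop{} queries on $B$ take $O(1)$ time.
\item[(ii)] There are sets $B^*\subseteq B$ and
$\bar B^*\subseteq\bar B$ of size $\Omega(n)$, with bijections to
$[\,|B^*|\,]$ and $[\,|\bar B^*|\,]$ that can be evaluated in $O(1)$
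time.  For each of the four classes $B^*$, $B\setminus B^*$, $\bar B^*$
and $\bar B\setminus\bar B^*$, we can test membership, and count the
members in a prefix of a segment, in $O(1)$ time.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:three}
Every three-layered poset on $[n]$ has a representation of at most
$n^2/4+3n/2+O(\lg n)$ bits that supports precedence queries in $O(1)$
time.
\end{lemma}

\begin{proof}
Store the set $B$ of elements of level $2$ using Lemma~\ref{lem:set}.
We also need a bit for each element of $\bar B$, saying whether its
level is $1$ or $3$, and a bit for each pair in $B\times\bar B$, saying
whether the pair is comparable.  A query needs $O(1)$ of these bits, and
their number is
\[
 (|B|+1)\,|\bar B|\le(n+1)^2/4=n^2/4+n/2+1/4 .
\]
So it is enough to store them with $O(\lg n)$ extra bits and constant
access time.  In case~(i) we address them by rank.

In case~(ii), the bits for $B^*\times\bar B^*$ form a directly addressed
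sequence $\Gamma$ of length $\Omega(n^2)$.  We divide the other bits
into \emph{tiles}.  For each ordered pair of segments there are three
tiles, one for each remaining pair of classes.  For each segment there
is also a tile of level bits.  This gives $T=\Theta(n^2/\sigma^2)$
tiles, some possibly empty, of at most $\sigma^2$ bits each.  Tiles are
numbered by their segments and classes.  By Lemma~\ref{lem:set}, we can
compute the length of a tile, and the position of a bit in its tile, in
$O(1)$ time.

We cannot afford to round the tiles up to whole words, so we cut them
exactly into pieces of three sizes.  Let $a=12\lceil\lg n\rceil$,
$b=\lceil\sqrt a\,\rceil$, and $L_0=2b(a+b)=O(\lg^{1.5}n)$.  Move the
first $TL_0=o(n^2)$ bits of $\Gamma$ into the tiles, $L_0$ to each.  If
a tile now has length $L$, write $L\bmod a=k_1+k_2b$ with
$0\le k_1,k_2<b$.  Then $k_1(a+1)+k_2(a+b)$ is at most $L_0\le L$, and
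is congruent to $L$ modulo $a$.  Hence
\[
 L=k_0a+k_1(a+1)+k_2(a+b)
\]
for an integer $k_0\ge0$.  Cut the tile accordingly into pieces of $a$,
$a+1$ and $a+b$ bits.  The piece containing a given bit is found from
$L$ in $O(1)$ time.

The \emph{key} of a piece consists of its tile and its index among the
pieces of its size in that tile.  Keys lie in a universe of size
$N=T\lceil(\sigma^2+L_0)/a\rceil=\Theta(n^2/\lg n)$, and what is left of
$\Gamma$ has $\Omega(aN)$ bits.  Apply Lemma~\ref{lem:retrieval} three
times, once for each size, starting with $\Gamma$ and passing the output
of each application to the next.  Every bit is stored exactly once, and
the overhead is $O(\lg n)$ bits. \qed
\end{proof}

The space and query bounds of Theorem~\ref{thm:main} follow from
Theorem~\ref{thm:stable} and Lemma~\ref{lem:three}.  For the
construction, we run $\textsc{Peel}$ and, if more than $\sqrt n$
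elements remain, compute $\lambda$ and $Z$.  We use
Lemma~\ref{lem:three} when nothing was deleted, $Z$ is empty, and
$\lambda$ takes values in $\{1,2,3\}$; otherwise the proof of
Theorem~\ref{thm:stable} applies.  Cheap sets, defects and the biclique
have constant size.  Each choice in Lemmas~\ref{lem:circuit}
and~\ref{lem:retrieval} either ranges over polynomially many candidates
that can be tested in polynomial time, or solves a linear system.  Thus
the construction takes deterministic polynomial time.

\section{Concluding remarks}

We have shown that constant time precedence queries cost only $O(1)$
words more than the shortest worst case encoding of a poset.  The
constants in the query time, the redundancy, and the exponent of the
construction time are very large, and we make no claim of practicality.

Three questions remain.  First, we do not know whether the redundancy
can be lowered from $O(1)$ words to $O(1)$ bits.  Second, Munro and
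Nicholson also represent the transitive reduction graph.  We have not
treated that problem, which would need an analogue of
Lemma~\ref{lem:key}.  Third, our structure is not a labelling scheme,
and it would be interesting to know whether labels of $n/4+O(\lg n)$
bits can be decoded in constant time.

\newpage
\appendix

\section{Generalization to Transitive Binary Relations\label{app:transitive}}

\begin{proof}[of Corollary~\ref{cor:digraph}]
Choose a representative in each strongly connected component, and let
$r$ be the number of other vertices.  Store their representatives using
Lemma~\ref{lem:fks}, delete them, and compact the labels.  This takes
$O((r+1)\lg n)$ bits.  Apply Theorem~\ref{thm:main} to the poset on the
$n-r$ representatives.  Since $n^2/4-(n-r)^2/4\ge rn/4$, the saving
covers the term $O(r\lg n)$. \qed
\end{proof}

\begin{theorem}
Every transitive binary relation on $[n]$ can be stored in at most
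$n^2/4+5n/2+O(\lg n)$ bits with $O(1)$ query time.  This is optimal up
to $O(\lg n)$ bits.
\end{theorem}

\begin{proof}
Use $n$ bits for the pairs $(x,x)$, and Corollary~\ref{cor:digraph} for
pairs of distinct elements.  Conversely, adding any set of pairs $(x,x)$
to a strict partial order gives a transitive relation.  So there are at
least $2^n$ times as many transitive relations as posets. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:circuit}\label{app:circuit}}

Say that a matrix $M$ \emph{serves} $(I,J)$ if $M[I,J]$ is nonsingular;
an empty determinant equals $1$.  We first serve any pair in dimension
$m$ with $O(m\lg^2m)$ gates.  We then show how to reduce the dimension
by a factor $\lg^{\Omega(1)}N$ using $O(m)$ gates.  All dimensions $m$
are powers of two.  Given a monic family, let
$Y_m=\mathrm{diag}(y_0,\dots,y_{m-1})$.  As in the rank condensers of
Gabizon and Raz~\cite{GR08}, the purpose of these weights is to make one
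term of a Cauchy--Binet expansion have larger degree than all others.

\subsection{A Circuit of Nearly Linear Size\label{app:base}}

\paragraph{Intervals.}
Let $T_1=(1)$ and $T_m=\Id+zF^{\top}T_{m/2}F$, where
$F=(\Id\ \ \Id)$ has size $m/2\times m$.  The lowest order term of
$T_m[i,j]$ in $z$ is $z^{d(i,j)}$, where $d(i,j)$ is the least $d$ such
that $i\equiv j\pmod{m/2^d}$.

We claim that $\det T_m[I,J]$ is a nonzero polynomial whenever $I$ and
$J$ are intervals of the same length.  The residue classes modulo
$1,2,4,\dots,m$ form a binary tree.  For a bijection $\pi:I\to J$,
\[
 \sum_{i\in I}d(i,\pi(i))
 =\sum_{R}|\{i\in I\cap R:\pi(i)\notin R\}|
 \ge\sum_R\max(0,|I\cap R|-|J\cap R|),
\]
where $R$ ranges over the classes.  Equality holds exactly when $\pi$
matches as many pairs as possible inside every class.  Matching greedily
from the leaves to the root achieves this.  Since $|I\cap R|$ and
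$|J\cap R|$ differ by at most one, each class passes at most one
unmatched element to its parent, and so every step is forced.  Thus a
unique bijection contributes the lowest order term of the determinant,
which proves the claim.

The matrices $T_1,T_2,T_4,\dots,T_m$ have $O(m^3)$ such minors, each of
degree at most $m\lg m$.  As $p\ge N^6$, we can fix $z\in\F_p$ for which
none of them vanishes.

\paragraph{Arbitrary sets.}
Let $R_m$ be the permutation matrix that reverses $[m]$.  Define
$W_1=(1)$ and
\[
 W_{2m}=\begin{pmatrix}W_mY_m&0\\0&W_mY_mR_m\end{pmatrix}T_{2m}.
\]
We claim that for each $I$ there is an integer $e(I)\ge0$ such that, for
all $X$ with $|X|=|I|$, the polynomial $\det W_m[I,X]$ has degree at
most $e(I)$ in $t$, with equality if $X$ is an interval.

This is clear for $W_1$.  For $W_{2m}$, let $I_1,I_2\subseteq[m]$ be the
parts of $I$ in the two halves.  By the Cauchy--Binet formula,
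\[
 \det W_{2m}[I,X]=\sum_{X_1,X_2}\pm\det T_{2m}[X',X]
 \prod_{j=1}^{2}\Bigl(\det W_m[I_j,X_j]\prod_{i\in X_j}y_i\Bigr),
\]
where $|X_j|=|I_j|$ and $X'=X_1\cup\{2m-1-i:i\in X_2\}$.  By induction,
the product over $j$ has its largest degree only when each $X_j$
consists of the last $|I_j|$ elements of $[m]$.  Let $e(I)$ be that
degree.  For this choice $X'$ is an interval, so
$\det T_{2m}[X',X]\ne0$ when $X$ is an interval.  This proves the claim.

Now let $G=W_mY_mW_m^{\top}$.  In the expansion
\[
 \det G[I,J]=\sum_X\det W_m[I,X]\,\det W_m[J,X]\prod_{i\in X}y_i ,
\]
the last $|I|$ elements of $[m]$ give the unique term of largest degree.
That degree is $O(m^2)$, so $G$ serves $(I,J)$ for some $t\in\F_p$.

The recursion for $T_m$ gives a circuit with $O(\lg m)$ layers of at
most $m$ gates.  The circuit for $W_m$ has $\lg m$ stages, each made of
parallel copies of one $T_{2^j}$ followed by reversals and weights.
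Since $T_{2^j}$ is symmetric, $W_m^\top$ uses the same parts in the
opposite order.  We number the $O(m\lg^2m)$ gates by stage, layer and
position.  The predecessors of a gate are then found by arithmetic on
its number, and each coefficient is $1$, $z$ or a weight.  So the
circuit is local.

\subsection{Reducing the Dimension}

Let $s$ be the largest power of two with $s\le\sqrt{\lg N}$.  We need
four facts.

\paragraph{1. Weights.}
\emph{Let $U$ and $V$ be matrices over $\F_p$ of sizes $r\times m$ and
$m\times r$, both of rank $r$.  There are $I',J'\subseteq[m]$ such that,
for every $G$ that serves $(I',J')$, the matrix $UY_mGY_mV$ is
nonsingular for some $t\in\F_p$.}

Let $I'$ be the set of $r$ independent columns of $U$ with the largest
sum of indices.  It is unique, since a matroid with distinct weights has
a unique basis of maximum weight.  Define $J'$ in the same way from the
rows of $V$.  These sets give the unique term of largest degree in the
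Cauchy--Binet expansion, and its degree is at most $2m^2<p$.

\paragraph{2. Common indices.}
\emph{If $G$ serves $(I\setminus J,J\setminus I)$, then $\xi\,\Id+G$
serves $(I,J)$ for some $\xi\in\F_p$.}

Indeed, the coefficient of $\xi^{|I\cap J|}$ in the determinant is
$\pm\det G[I\setminus J,J\setminus I]$.

\paragraph{3. Small matrices.}
\emph{There is an $s\times s$ matrix with no zero minor that has a
circuit of $O(s)$ gates, described by a table of $O(\lg N)$ bits.}

Take a superconcentrator with $O(s)$ edges~\cite{V76}.  This is an
acyclic graph with $s$ sources and $s$ sinks, in which any $r$ sources
are joined to any $r$ sinks by $r$ vertex-disjoint paths.  Replacing
vertices by binary trees makes all in-degrees at most two.  Give each
edge an indeterminate coefficient.  Every minor is a nonzero polynomial,
as we see by assigning $1$ to the edges of a suitable system of paths
and $0$ to the others.  The product of all minors has degree $2^{O(s)}$,
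so it is nonzero for some coefficients of $O(s)$ bits each.  The table
then has $O(s^2)$ bits.

\paragraph{4. Sparse vectors.}
\emph{There is a constant power of two $\Delta$ such that, for
$m=\Delta4^e$ with $N/\lg^2N\le m\le N$, there is an $m'\times m$ matrix
$E$ in which any $m/\sqrt s$ or fewer columns are independent.  Here
$m'=m/4^i$, where $4^i=\lg^{\Theta(1)}N$, and both $E$ and $E^\top$ have
local circuits of $O(m)$ gates.}

We use a cascade of expander codes, as in~\cite{SS96,S96}.  The
Margulis--Gabber--Galil graph on $\mathbb Z_{2^e}^2$ is $8$-regular, is
given by eight fixed affine permutations, and has all nontrivial
eigenvalues at most $5\sqrt2$ in absolute
value~\cite[Section~8]{HLW06}.  A constant power of it has some degree
$\Delta$, and nontrivial eigenvalues at most $\Delta/16$ in absolute
value.  The bipartite double cover of this power has $m$ edges, which we
identify with the coordinates.  At each vertex, apply a
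$(\Delta/8)\times\Delta$ Vandermonde matrix to the incident coordinates.
This defines an $(m/4)\times m$ matrix $E_m$.  The $O(1)$ nonzero
entries of any row or column can be listed in $O(1)$ time.

Suppose that $E_mx=0$ and $x\ne0$.  Let the support of $x$ consist of
$\omega$ edges, touching sets $U$ and $V$ on the two sides, and put
$\gamma=\sqrt{|U||V|}$.  Every touched vertex meets more than $\Delta/8$
of these edges.  With the expander mixing lemma this gives
\[
 \Delta\gamma/8<\omega\le\Delta\gamma^2/4^e+\Delta\gamma/16 .
\]
So $\gamma>4^e/16$ and $\omega>m/128$.  Also, each column of $E_m$ has
at most $\Delta/4$ nonzero entries, so applying $E_m$ multiplies the
fraction of nonzero coordinates by at most $\Delta$.  Take the largest
$i$ with $128\Delta^i\le\sqrt s$, and let
$E=E_{m/4^{i-1}}\cdots E_{m/4}E_m$.  A nonzero vector with at most
$m/\sqrt s$ nonzero coordinates survives every factor.  The layer sizes
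form a geometric series, so there are $O(m)$ gates, and the layer of a
gate can be read from the most significant bit of its number.

\paragraph{The reduction.}
Let $m$ be as in Fact~4, and let $I,J\subseteq[m]$ have equal size.
Split $[m]$ into consecutive blocks of length $s$.  We first spread $I$
evenly over the blocks.  Choose a prime $\ell\in[m-m^{2/3},m]$, and let
$\pi$ act on $[\ell]$ as a random affine permutation modulo $\ell$,
fixing the other points.  For a block $b\subseteq[\ell]$, the count
$|\pi(I)\cap b|$ is a sum of $s$ indicators with nonpositive
covariances.  So its variance is at most $s/4$, and its mean is
$s|I|/m\pm O(sm^{-1/3})$.  Hence some $\pi$ satisfies
\[
 \sum_b\bigl|\,|\pi(I)\cap b|-s|I|/m\,\bigr|
 \le\frac{m}{2\sqrt s}+O(m^{2/3})\le\frac m{\sqrt s}.
\]
Choose a permutation for $J$ in the same way.  These permutations and
their inverses take $O(\lg N)$ bits.  By permuting the outputs and
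inputs, we may assume that $I$ and $J$ themselves are spread in this
way.

Let $A$ be block diagonal, with the matrix of Fact~3 in each block.
Apply Fact~1 to the rows $I$ and the columns $J$ of $A$.  In each block
$b$, the resulting sets $I'$ and $J'$ consist of the last $|I\cap b|$
and the last $|J\cap b|$ indices.  So $I'\setminus J'$ and
$J'\setminus I'$ have the same size, which is at most $m/\sqrt s$.  By
Fact~4, we can apply Fact~1 again, to the rows $I'\setminus J'$ of
$E^\top$ and the columns $J'\setminus I'$ of $E$.  This gives sets
$I'',J''\subseteq[m']$.

Suppose that $G$ serves $(I'',J'')$.  Using two new monic families, with
matrices $Y$ and $Y'$, put
\[
 M=A\,Y_m\bigl(\xi\,\Id+E^\top\,Y'_{m'}\,G\,Y'_{m'}\,E\bigr)Y_m\,A .
\]
Choose the evaluation point of $Y'$ by Fact~1, then $\xi$ by Fact~2, and
then the evaluation point of $Y$ by Fact~1.  The matrix $M$ serves
$(I,J)$.  Its circuit adds $O(m)$ gates and $O(\lg N)$ bits of advice to
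that of $G$.

Starting from $m=N$, a constant number of reductions brings the
dimension below $N/\lg^2N$.  There the circuit of
Appendix~\ref{app:base} has $O(N)$ gates.  The whole circuit consists of
$O(1)$ local parts, and uses $O(N)$ gates, $O(1)$ monic families, and
$O(\lg N)$ bits of advice. \qed

\section{Proof of Lemma~\ref{lem:set}\label{app:set}}

Let $g=4\lfloor(\lg\lg n)/8\rfloor$, and let $\sigma=\Theta(\lg^{0.8}n)$
be a multiple of $g$.  Let $w$ be the least multiple of $2\sigma$ with
$w\ge c\lg n$, for a large constant $c$.  Divide the characteristic
vector of $B$ into \emph{blocks} of $w$ bits, segments of $\sigma$ bits,
and \emph{groups} of $g$ bits.  An incomplete last block is stored
separately by Lemma~\ref{lem:rrr}, in $O(\lg n)$ bits.  A group is
\emph{low} if it has fewer than $g/4$ ones, \emph{high} if it has more
than $3g/4$, and \emph{balanced} otherwise.  A complete block is
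\emph{good} if at least half of its groups are balanced, and \emph{bad}
otherwise.  Let $\beta$ be the number of bad blocks.

\paragraph{Bad blocks.}
Concatenate the bad blocks.  Using Lemma~\ref{lem:rrr}, store the
sequence of the types of their groups, and three bit sequences formed by
concatenating the groups of each type.  These support \accessop{} and
\rankop{} within any bad block in $O(1)$ time.  They occupy at most
\[
 \bigl(1/2+h(1/4)/2+o(1)\bigr)\beta w+O(\lg n)\le0.91\beta w+O(\lg n)
\]
bits.  Record the bad blocks and their positions in the concatenation
using Lemma~\ref{lem:fks}, and compact the numbers of the good blocks.
This takes $O((\beta+1)\lg n)$ bits, which is at most
$0.04\beta w+O(\lg n)$ if $c$ is large.

\paragraph{Good blocks.}
Each good block occupies exactly $w$ bits, at the position given by its
compacted number.  We replace each group by its \emph{code}, which is
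its index in a list of all $g$-bit strings sorted by their number of
ones.  A table of $o(\lg n)$ bits gives, for every code, the group and
the number of ones in each of its prefixes.  There are positive
thresholds $\theta_1,\dots,\theta_g$ such that a group has at least $j$
ones exactly when its code is at least $\theta_j$.

Given two strings of $O(\lg n)$ bits, divided into $g$-bit fields, we
can count in $O(1)$ time the fields in which the first is at least the
second.  To do so, treat the field positions in each residue class
modulo $3$ separately.  Mask out the other fields, set a sentinel bit
above each field of the first string, subtract the second string, and
keep only the sentinels.  They are $3g$ bits apart, so a shift and a
reduction modulo $2^{3g}-1$ add them up.  The result is exact, because
$2^{3g}=\Omega(\lg^{1.5}n)$ is much larger than the number of fields.

Comparing with $\theta_{g/4}$ and $\theta_{3g/4+1}$ in this way counts
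the balanced groups in any prefix of a good block.  To count the ones in
a prefix of a segment, zero all codes except those of the whole groups
in the prefix.  Then make $g$ copies of the segment with one
multiplication; they fit, since $g\sigma=o(\lg n)$.  Compare every field
of the $j$-th copy with $\theta_j$.  Each group is counted once for each
of its ones, and a last partial group is handled by the table.  All
masks and thresholds fit in $O(1)$ words.

So far we have used at most $n-\beta w/20+O(\lg n)$ bits.  We can test
membership in $B$, and count the members of $B$ in a prefix of any
segment, in $O(1)$ time.

\paragraph{The two cases.}
Suppose that $\beta w\ge n/2$, so that we have saved $n/40$ bits.  Store
the rank at every multiple of $\sigma^3$, and the rank at the start of
each segment relative to the preceding such multiple.  This takes $o(n)$
bits, and gives~(i).

Otherwise the good blocks cover at least $n/2-w$ elements.  In each good
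block take the first $w/(2g)$ balanced groups.  From each of these
groups, put the first $g/4$ members of $B$ into $B^*$, and the first
$g/4$ members of $\bar B$ into $\bar B^*$.  Every good block contributes
exactly $w/8$ elements to each set, so both have size $\Omega(n)$.  By
counting balanced groups and consulting the table, we can count the
members of either set in any prefix of a block.  This gives the
membership tests and counts for all four classes.  Finally, map an
element of $B^*$ or $\bar B^*$ to $w/8$ times the compacted number of
its block, plus the number of earlier members of its set in that block.
These maps are the bijections required by~(ii). \qed

\end{document}
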